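\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\delay}{\operatorname{delay}}
\newcommand{\Serve}{\textsc{Serve}}
\newcommand{\cF}{\mathcal{F}}

\title{Facility Location with Delay in General Metrics:\\ A Sublogarithmic Competitive Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized online algorithm for facility location with deadlines or
arbitrary delay functions. For a uniform opening cost and $m$ requests, it is
$O(\log^{7/8}m\,(\log\log m)^3)$-competitive in every metric space. The best
previous guarantee for this problem was logarithmic. Our ratio is also below the
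$\Omega(\log m/\log\log m)$ lower bound for classical online facility location,
so the two problems have different asymptotic behavior.

The algorithm places \emph{tokens} where facilities may soon be needed, and opens
a facility early when it can collect tokens of many distance scales at once. The
analysis defines a \emph{height} function in hindsight on the optimal solution.
An exchange argument between nearby optimal facilities shows that heights must
grow whenever the algorithm pays at many scales.
\end{abstract}

\setcounter{tocdepth}{2}
{\footnotesize\tableofcontents}
\newpage

\section{Introduction}

Many services are provided in temporary sessions: a mobile clinic visits a town,
or a server is started to process a batch of jobs. Each session has a fixed cost,
and clients want it to take place both soon and nearby. The provider must decide
when and where to hold sessions without knowing future demand.

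\emph{Facility location with delay}, introduced by Azar and Touitou~\cite{AT19},
models this decision. Requests arrive over time in a metric space. The algorithm
may open a facility at a fixed cost and connect pending requests to it, paying
their distances. The facility then closes immediately. There are two variants:
\begin{itemize}[nosep]
\item \emph{Deadlines:} each request must be connected within its time window.
\item \emph{Delays:} each request also pays a nondecreasing function of its
waiting time. This includes deadlines as a special case.
\end{itemize}

The first algorithms were $O(\log^2 n)$-competitive on $n$-point metrics, for a
uniform opening cost~\cite{AT19}. Azar and Touitou~\cite{AT20} improved this to a
deterministic $O(\log n)$, also for non-uniform costs, and conjectured that $n$
can be replaced by the number $m$ of requests. When every request pays exactly its
waiting time, Bienkowski, B\"ohm, Byrka and Marcinkowski~\cite{BBBM22} obtained
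$O(\log m/\log\log m)$. They point out that their analysis relies on linearity and
does not readily extend to general delays.

These bounds stop at the optimal ratio $\Theta(\log m/\log\log m)$ of classical
online facility location, where facilities are permanent and requests cannot
wait~\cite{Mey01,Fot08}. They leave open whether the problem with delay is subject
to the same barrier. We show that it is not, in any metric and for any delay
functions.

\subsection{Our Results}

All facilities have the same opening cost, as in~\cite{AT19}, and the adversary is
oblivious.

\begin{theorem}\label{thm:main}
There is a randomized $O(\log^{7/8}m\,(\log\log m)^3)$-competitive algorithm for
facility location with arbitrary delay functions in any finite metric. The number
$m$ of requests need not be known in advance.
\end{theorem}

For uniform costs, and with randomization, this is stronger than the $O(\log m)$
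bound conjectured in~\cite{AT20}. A short reduction gives a bound that does not
depend on the length of the input.

\begin{theorem}\label{thm:points}
Suppose that the metric has $n$ points and that the opening cost is at most
$\Lambda$ times the smallest nonzero distance, for an integer $\Lambda\ge1$. Then
Theorem~\ref{thm:main} holds with $m$ replaced by $n\Lambda$.
\end{theorem}

The ratio is therefore at most $(\log n)^{7/8+o(1)}$ whenever either $m$ or
$\Lambda$ is polynomial in $n$. We do not determine the optimal ratio, and we have
not tried to keep constants small. Non-uniform costs, deterministic algorithms,
and a sublogarithmic bound in $n$ alone are not covered by our proof.

\subsection{Overview of Techniques}

\paragraph{One payment per scale.}
We work with $O(\log m)$ distance scales. A \emph{trigger} occurs, and a facility
is opened, when enough requests in a ball of some scale have become due. One
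optimal facility can be responsible for a trigger at every scale. To improve on
this, one of our facilities must prevent triggers at many scales.

\paragraph{Algorithmic contribution: Tokens.}
Each trigger pays for tokens, which are placed on nearby groups of requests in
order of deadline. As soon as some point is close to tokens of $\theta$ different
scales, we open a facility there. If every trigger had its token in place when the
responsible optimal facility opens, that facility would cause fewer than $\theta$
triggers. We cannot afford this, because a location may be requested again each
time we serve it. Tokens have to be rationed, and many are placed too late.

\paragraph{Analytic contribution: Heights in hindsight.}
For each optimal facility and scale, we record how many coarser scales have had
tokens near the facility simultaneously, in a suitable time interval. This height
is always less than $\theta$. Consider two nearby optimal facilities that open at
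different times. If the earlier one has the greater height, then the later one
inherits that height at a finer scale. Otherwise the earlier one inherits the
height of the later one and adds its own token, which has had time to be placed.
In both cases a height increases. We show that a large number of triggers would
force more increases than $\theta$ allows.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} gives the algorithm
and derives Theorem~\ref{thm:main} from three lemmas. The main one is proved in
Section~\ref{sec:triggers}. Section~\ref{sec:deferred} contains the remaining
proofs, and Section~\ref{sec:related} discusses related work.

\section{Preliminaries}\label{sec:prelim}

\subsection{Facility Location with Delay}

A finite metric $(X,\dist)$ is known in advance. A facility may be opened at any
point at cost $1$. Request $j$ arrives at $x_j\in X$ and reveals a function
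$\delay_j$ with values in $[0,\infty]$. This function is nondecreasing,
left-continuous, zero at the arrival time, and tends to infinity. If $j$ is
connected to a facility opened at $y$ at time $T$, it pays
$\dist(x_j,y)+\delay_j(T)$. Arrivals at time $T$ precede all actions at time $T$.

\paragraph{Parameters and scales.}
Logarithms are in base $2$. Let $g\ge64$ be a power of two, and set
\[
L=g^8,\quad \kappa=g^{-7},\quad \theta=g^6,\quad W=g^4,\quad H=g^2,\quad
K=L^4,\quad A=1+\log K .
\]
We assume that $m\le2^L$, and remove this assumption by doubling in
Section~\ref{sec:ratio}. Let $r_i=\kappa2^{-i}$ and $q_i=2^i$, so that
$q_ir_i=\kappa$. The \emph{scales} are $i=0,\dots,L$. The \emph{scale-$i$
deadline} of request $j$ is
\[
d_j^i=\max\{T:\delay_j(T)\le r_i\}.
\]
The order $\prec_i$ sorts requests by scale-$i$ deadline, breaking ties by arrival.

\paragraph{Rounds and periods.}
Number the requests in order of arrival. \emph{Round $t$} starts just after
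request $t$ arrives and lasts until the next arrival. A \emph{period} is a set of
rounds $\{a2^s+1,\dots,(a+1)2^s\}$, for integers $a\ge0$ and $0\le s\le L$. We write
$\widehat P$ for the union of a period $P$ and the next four periods of the same
length.

\subsection{The Optimal Solution}

Fix an optimal solution. Let $\Phi$ be its number of facilities, let $c_j$ be the
distance plus delay paid by $j$, and let $C=\sum_jc_j$. Thus $\OPT=\Phi+C$. Put
$U=g^7\,\OPT$, and note that $L\Phi/g\le U$ and $C/\kappa\le U$.

We may assume that each optimal facility $f$ opens when its last client arrives.
Let $t_f$ be the number of that client. We also write $f$ for the location of the
facility.

Request $j$ is \emph{tight} at scale $i$ if $c_j\le r_i/8$, and \emph{loose}
otherwise. If $j$ is tight and $f$ is its optimal facility, then
$\dist(x_j,f)\le r_i/8$ and $j\le t_f$. Moreover, every action at time $d_j^i$ or
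later is in round $t_f$ or later. For loose requests, a geometric sum gives
\begin{equation}\label{eq:loose}
\sum_{i:\ j\text{ loose at }i}1/q_i\;\le\;16c_j/\kappa .
\end{equation}

For a period $P$, let $\cF(P)=\{f:t_f\in\widehat P\}$. Then
\begin{equation}\label{eq:periods}
\textstyle\sum_P|\cF(P)|\le5(L+1)\Phi .
\end{equation}
Order $\cF(P)$ by farthest-first traversal~\cite{Gon85}. Let $\iota_P(f)$ be the
distance from $f$ to the set of its predecessors, or $\infty$ if $f$ is first. We
use two standard properties, valid for every $\rho>0$:
\begin{enumerate}[label=(N\arabic*),nosep]
\item every facility of $\cF(P)$ is within $\rho$ of one with $\iota_P>\rho$;
\item a set of diameter at most $\rho$ contains at most one facility with
$\iota_P>\rho$.
\end{enumerate}

\subsection{Random Clusters}

For $0\le k\le L/g$, \emph{block $k$} consists of the scales in $[kg,kg+g)$. Let
$\rho_k=r_{kg}$. For each block we carve random balls online, following
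Bartal~\cite{Bar96}. On arrival, request $t$ draws an exponential radius $R_t$ of
mean $8g\rho_k$, capped at $16gL\rho_k$. Its \emph{cluster} is the ball
$B(x_t,R_t)$ minus all earlier balls of this block. Clusters have diameter at most
$\Delta_k=32g^9\rho_k\le2^{g-2}\rho_k$. Hence
\begin{equation}\label{eq:diam}
\Delta_k\le r_i/8\qquad\text{for every scale $i$ in a block $k'\le k-2$.}
\end{equation}

A point $z$ is \emph{$\gamma$-deep} in the cluster of $t$ if
$\dist(z,x_t)\le R_t-\gamma$ and $\dist(z,x_{t'})>R_{t'}+\gamma$ for all $t'<t$.
Every point within $\gamma'\le\gamma$ of $z$ is then $(\gamma-\gamma')$-deep in
the same cluster. For an optimal facility $f$, the pair $(f,k)$ is \emph{cut} if
$R_t\ge\dist(f,x_t)-4\rho_k$ for some $t$, but $f$ is not $4\rho_k$-deep in any
cluster.

Suppose first that radii are not capped. By memorylessness, the first such $t$ has
$R_t\ge\dist(f,x_t)+4\rho_k$ with probability at least $e^{-1/g}$. Some cap is
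reached with probability at most $me^{-2L}$. Therefore
\begin{equation}\label{eq:cut}
\Pr[(f,k)\text{ is cut}]\le2/g .
\end{equation}
This is our only use of randomness.

\section{The Algorithm}\label{sec:alg}

\subsection{Connecting Requests}

On arrival a request is \emph{live} at every scale. It stays live at scale $i$
until it is \emph{retired} at that scale. Connecting a request does not retire it.

\begin{definition}[Support]
Request $j$ is \emph{supported} at scale $i$ if it is live at $i$ and there are
$q_i$ requests $j'\preceq_i j$ that are live at $i$ and within $r_i$ of $x_j$. No
request is supported at $L+1$.
\end{definition}

Each pending request has a \emph{level}, initially $0$, which never decreases. It
may also have a \emph{parent}, which is an earlier scan.

\paragraph{Scans.}
A \emph{scan} at $(y,i)$ uses a facility that is open at $y$. It examines some
pending requests of level at most $i$. Those supported at $i+1$ get level $i+1$
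and lose their parents. Of the rest, the first $gq_{i+1}$ in the order $\prec_i$
(or all, if there are fewer) are connected to $y$. The scan is \emph{full} if it
connects $gq_{i+1}$ requests. There are two kinds of scan.
\begin{itemize}
\item A \emph{narrow} scan examines all such requests within $10r_i$ of $y$. Each
one that is neither raised to $i+1$ nor connected gets level $i$, and this scan
becomes its parent.
\item A \emph{wide} scan for a period $P$ examines all such requests within $70r_i$
of $y$ whose number is at most $\max P$. Those that are neither raised nor
connected are left unchanged.
\end{itemize}

The procedure $\Serve(y,i)$ performs a narrow scan at $(y,i)$. It then retires at
scale $i$ every request that has arrived within $9r_i$ of $y$. Finally, it removes
all scale-$i$ tokens (defined below) within $5r_i$ of $y$.

\paragraph{Main loop.}
At each time $T$ we apply the following rules until neither applies.
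\begin{description}
\item[Trigger.] Suppose that a request $j$, pending or not, has $d_j^i\le T$ and
is supported at $i$. Open a facility at $x_j$, call $\Serve(x_j,i)$, and perform the
three steps of Section~\ref{sec:ahead}. The trigger has \emph{center} $x_j$ and
\emph{scale} $i$. Its \emph{core} is a set of $q_i$ requests that supported $j$.
\item[Reopening.] Suppose that a pending request $j$ of level $i$ has
$d_j^i\le T$ and has a parent. Let the parent be a scan at $(y,i)$ in round $\tau$,
and let $t$ be the current round. Let $P$ be the period of length
$2^{\lfloor\log(t-\tau+1)\rfloor}$ that contains $\tau$. Open a facility at $y$,
and perform a narrow scan at $(y,i)$ followed by a wide scan at $(y,i)$ for $P$.
\end{description}
In a reopening we have $\max P\le t$ and $t\in\widehat P$.

\subsection{Opening Facilities Early}\label{sec:ahead}

A trigger whose scale is in block $k$ \emph{belongs to} the cluster $u$ of block
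$k$ that contains its center. We number the triggers of $u$ as $1,2,\dots$ in
order of occurrence.

A \emph{group} of $u$ is a triple $(x,i,M)$, where the point $x\in X$ is
$2\rho_k$-deep in $u$, $i\ge kg$ is a scale, and $M$ is a set of requests within
$r_i$ of $x$. Its \emph{deadline} is $\max_{j\in M}d_j^i$. At trigger number $w$
of $u$ we perform the following steps.

\begin{enumerate}
\item \textbf{Sweeps.} For each $0\le a<A$ with $2^a\mid w$, perform a \emph{sweep
of order $a$}. Its \emph{batch} consists of the requests that arrived after trigger
$w-2^a$ of $u$, or of all requests so far if $w=2^a$.

For each eligible $x$ and each scale $i$ in block $k$, form a group from the
$\prec_i$-first $\lceil q_i/(8A)\rceil$ batch requests within $r_i$ of $x$, if
there are that many. List the groups by deadline.

To \emph{thin} a prefix of this list, go through it in order of increasing radius
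$r_i$. Keep $(x,i,M)$ if $\dist(x,x')>2r_i+2r_{i'}$ for every group $(x',i',M')$
kept so far. Each group of the prefix is then within $4r_i$ of a kept center.

Take the prefix just before the first one for which more than $2^a$ groups are
kept, or the whole list if there is no such prefix. Open a facility at each of its
kept centers $y$, and call $\Serve(y,i)$ for every scale $i$ in block $k$.

\item \textbf{Announcements.} For each $0\le a\le2H$ with $2^a\mid w$, make an
\emph{announcement of order $a$}. For each eligible $x$ and each scale
$i\in[kg,kg+H)$, form a group from the $\prec_i$-first $\lceil q_i/4\rceil$
requests that are live at $i$ and within $r_i$ of $x$, if there are that many.

Go through the groups by deadline. For $(x,i,M)$, place a scale-$i$ \emph{token}
at $x$ unless a scale-$i$ token is currently within $3r_i$ of $x$. The token has
the members and the deadline of its group. Stop once $W2^a$ tokens have been placed.

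\item \textbf{Collections.} While some point $y$ has a scale-$i$ token within
$5r_i$ for at least $\theta$ scales $i$, open a facility at $y$ and call
$\Serve(y,i)$ for those scales.
\end{enumerate}

The last step maintains the following invariant.
\begin{quote}
$(\star)$ At the start of every round, every point has a scale-$i$ token within
$5r_i$ for fewer than $\theta$ scales $i$.
\end{quote}

\subsection{Competitive Ratio Analysis}\label{sec:ratio}

Let $F$ be the number of triggers and $R$ the number of reopenings.

\begin{lemma}\label{lem:delay}
Every request is connected, and the total delay is $O(g\,\OPT)$.
\end{lemma}

\begin{lemma}\label{lem:reopen}
$R=O(U)$.
\end{lemma}

\begin{lemma}\label{lem:triggers}
$\mathbb E[F]=O(A^2U)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are at most $F/2^a$ sweeps of order $a$, and at most $F/2^a$ announcements of
order $a$. So sweeps open at most $AF$ facilities, and the number of tokens is
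$N\le(2H+1)WF=O(g^6F)$. Collections open at most $N/\theta=O(F)$ facilities and
make at most $N$ calls to $\Serve$.

In total there are at most $F+gAF+N+2R$ scans. Each pays distance at most
$70r_i\cdot gq_{i+1}=140g^{-6}$. The total cost is thus $O(AF+R+g\,\OPT)$. Its
expectation is $O(g^7\log^3g)\cdot\OPT$.

If $m$ is unknown, run separate copies with $g=64,128,256,\dots$, giving the next
$2^{g^8}$ requests to the copy with parameter $g$. The optimum for each copy is at
most $\OPT$. The last copy used has $g=O(\log^{1/8}m)$, and the bounds sum
geometrically.
\end{proof}

\section{Bounding the Number of Triggers}\label{sec:triggers}

For a trigger $e$, let $x_e$, $i_e$, $t_e$ and $u_e$ be its center, scale, round
and cluster. Write $r_e=r_{i_e}$ and $q_e=q_{i_e}$. The members of its core are live
at $i_e$ until $e$ occurs. This gives the following property.
\begin{quote}
(Q) Between the arrival of any core member of $e$ and the occurrence of $e$, there
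is no call $\Serve(y,i_e)$ with $\dist(y,x_e)\le8r_e$.
\end{quote}

\subsection{Certificates and Tokens}

A trigger $e$ is \emph{certified} if at least half of its core is tight at scale
$i_e$. Cores of the same scale are disjoint. So by~\eqref{eq:loose}, at most
$32C/\kappa=O(U)$ triggers are not certified.

For a certified $e$, let $f_e$ be the optimal facility of the tight core member
that arrives last. Let $b_e=t_{f_e}$, and let $I_e=[b_e,t_e]$, a nonempty interval
of rounds. We have $\dist(x_e,f_e)\le9r_e/8$. All tight core members have arrived
by the start of round $b_e$.

\begin{lemma}\label{lem:disjoint}
Let $e\ne e'$ be certified triggers of the same scale with
$\dist(x_e,x_{e'})\le8r_e$. Then $I_e\cap I_{e'}=\emptyset$. In particular, each
optimal facility is $f_e$ for at most one trigger $e$ of each scale.
\end{lemma}
\begin{proof}
Say $e$ occurs first. By (Q), the whole core of $e'$ arrives after $e$, so
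$b_{e'}>t_e$.
\end{proof}

We say that $e$ is \emph{covered} at some moment if a scale-$i_e$ token is then
within $3r_e$ of $x_e$.

\begin{lemma}\label{lem:cover}
Let $u$ be a cluster of block $k$, and let $e$ be a trigger such that $x_e$ is
$2\rho_k$-deep in $u$ and $i_e\in[kg,kg+H)$. Consider an announcement of order $a$
in $u$ that is made before $e$, but after at least $q_e/4$ core members of $e$ have
arrived. Then one of the following holds.
\begin{enumerate}[label=(\alph*),nosep]
\item From the end of the announcement until $e$ occurs, $e$ is covered.
\item The announcement places $W2^a$ tokens, whose deadlines are no later than the
time of $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is a group at $(x_e,i_e)$, and its deadline is no later than the time of $e$.
If the announcement stops before this group, (b) holds. Otherwise $e$ is covered
once the group has been considered. Removing the covering token requires a call
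$\Serve(y,i_e)$ with $\dist(y,x_e)\le8r_e$, which (Q) excludes.
\end{proof}

A token is \emph{fresh} if it has a member that is tight at the token's scale and
whose optimal facility $f$ has $t_f$ greater than the round of placement. We pick
one such $f$ and call it the token's \emph{owner}. All other tokens are
\emph{stale}. The owner of a scale-$i$ token is within $9r_i/8$ of it, and so lies
in the announcing cluster. In case (b) above, every owner $f$ has $t_f\le t_e$.

\begin{lemma}\label{lem:stale}
There are at most $(L+1)\Phi+64C/\kappa=O(gU)$ stale tokens.
\end{lemma}
\begin{proof}
Suppose that two scale-$i$ tokens are placed within $3r_i$ of each other. The first
was removed before the second was placed. The call that removed it retired every
request then within $4r_i$ of it. Hence all members of the second token arrived
after the first was placed.

It follows that tokens of one scale have disjoint sets of members. By
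\eqref{eq:loose}, at most $64C/\kappa$ tokens have only loose members. Any two
scale-$i$ tokens that contain tight clients of the same facility $f$ are within
$9r_i/4$ of each other. All such tokens but the last are therefore placed before
round $t_f$, and are fresh.
\end{proof}

\subsection{Good Triggers}

A certified trigger $e$ in block $k$ is \emph{regular} if $(f_e,k)$ is not cut. In
that case $f_e$ is $4\rho_k$-deep in $u_e$, and $x_e$ is $2\rho_k$-deep in $u_e$. By
Lemma~\ref{lem:disjoint} and~\eqref{eq:cut}, the expected number of certified
triggers that are not regular is at most $(L+1)\Phi\cdot2/g=O(U)$.

A regular trigger $e$ is \emph{sparse} if fewer than $K$ triggers of $u_e$ occur in
the rounds $I_e$. Sweeps are designed to handle this case. We prove the next lemma
in Section~\ref{sec:sparse}.

\begin{lemma}\label{lem:sparse}
There are $O(A^2U)$ sparse triggers.
\end{lemma}

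A certified trigger $e$ is \emph{crowded} if at least $K$ triggers, of any scales,
occur in $I_e$ with centers within $2r_e$ of $x_e$. By Lemma~\ref{lem:disjoint},
each trigger is counted by at most one $e$ per scale. So at most $(L+1)F/K$
triggers are crowded. A trigger is \emph{good} if it is regular and neither sparse
nor crowded.

\begin{lemma}\label{lem:order}
Let $e,e'$ be good triggers with $f_e=f_{e'}$. If the block of $e'$ exceeds that of
$e$ by at least $2$, then $t_e<t_{e'}$.
\end{lemma}
\begin{proof}
The cluster $u_{e'}$ contains $f_e$. By~\eqref{eq:diam}, all its points are within
$2r_e$ of $x_e$. At least $K$ of its triggers occur in $I_{e'}$. If
$t_{e'}\le t_e$, then $I_{e'}\subseteq I_e$ and $e$ is crowded.
\end{proof}

\subsection{Heights}

\begin{definition}[Height]
For a good trigger $e$, let $s_e=\lfloor\log|I_e|\rfloor$ and
$J_e=[b_e-2^{s_e},\,t_e]$. For a round $t$, count the scales $i\le i_e$ such that,
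at the start of round $t$, some scale-$i$ token is within $5r_i-r_e/2$ of $f_e$.
The \emph{height} $h(e)$ is the maximum of this count over the rounds $t\in J_e$.
\end{definition}

By $(\star)$, we have $0\le h(e)<\theta$.

\begin{lemma}[Height Transfer]\label{lem:transfer}
Let $e,e'$ be good triggers with $i_e<i_{e'}$, $\dist(f_e,f_{e'})\le r_e/4$ and
$J_e\subseteq J_{e'}$. Then $h(e')\ge h(e)$. If in addition $e'$ is covered at the
start of every round of $J_e$, then $h(e')\ge h(e)+1$.
\end{lemma}
\begin{proof}
Take a round that attains $h(e)$. A scale-$i$ token counted for $e$ is within
$5r_i-r_e/4\le5r_i-r_{e'}/2$ of $f_{e'}$, so it is also counted for $e'$. A token
that covers $e'$ is within $3r_{e'}+9r_{e'}/8<9r_{e'}/2$ of $f_{e'}$, and
contributes the new scale $i_{e'}$.
\end{proof}

Fix an optimal facility $f$ and a parity. Let $k_1<\dots<k_\ell$ be the blocks of
this parity that contain a good trigger $e$ with $f_e=f$. Choose one such trigger
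$e_v$ from each block $k_v$. By Lemmas~\ref{lem:order} and~\ref{lem:transfer}, the
values $i_e$, $s_e$ and $h(e)$ are nondecreasing along $e_1,\dots,e_\ell$.

For every good trigger $p$ with $f_p=f$ in a block $k_v$ with $1<v<\ell$, put
$p^-=e_{v-1}$ and $p^+=e_{v+1}$. Call $p$ \emph{flat} if
\[
i_{p^+}-i_{p^-}\le H,\qquad s_{p^+}-s_{p^-}\le H,\qquad h(p^+)=h(p^-).
\]
By telescoping, at most $4L/H+2\theta$ indices $v$ violate one of these conditions.
Each block has at most $g$ triggers $p$ with $f_p=f$. The number of good triggers
that are not flat is therefore at most
\[
2g\,(2+4L/H+2\theta)\,\Phi=O(U).
\]

\begin{lemma}[Flat Triggers]\label{lem:flat}
There are at most $O(U)+15(L+1)^3F/K$ flat triggers.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:triggers}]
Add the bounds above for triggers that are uncertified, certified but not regular,
sparse, crowded, good but not flat, and flat. This gives
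\[
\mathbb E[F]\le O(A^2U)+\frac{(L+1)+15(L+1)^3}{K}\,\mathbb E[F].
\]
The fraction is less than $1/2$, and $F\le m(L+1)$ is bounded.
\end{proof}

\subsection{Proof of the Flat Trigger Lemma}

Let $p$ be flat. The intervals $I_{p^-}$, $I_p$ and $I_{p^+}$ all start at $b_p$,
and $t_{p^-}<t_p<t_{p^+}$. Hence $s_{p^+}\ge1$. Assign $p$ to the \emph{cell}
$(u_p,P)$, where $P$ is the period of length $2^{s_{p^+}-1}$ that contains $b_p$.
Then $I_{p^+}\subseteq\widehat P$, and
\begin{equation}\label{eq:J}
J_{p^+}\supseteq[\,b_p-2|P|,\ b_p+2|P|-1\,].
\end{equation}

A member $p$ of a cell $(u,P)$ is \emph{short} if $|I_p|\le|P|$. Among the short
members, let $z$ maximize the left endpoint of $J_{z^-}$, and call this endpoint
$\tau$. A member $p$ is \emph{early} if $t_p<\tau$. A cell with no short members
has no early members.

\begin{claim}\label{cl:late}
At most $15(L+1)^3F/K$ flat triggers are not early.
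\end{claim}
\begin{proof}
Divide each cell into \emph{families} according to the triple
$(i_p,s_p,u_{p^+})$. The facilities $f_p$ of a family all lie in $u_{p^+}$.
By~\eqref{eq:diam} and Lemma~\ref{lem:disjoint}, the intervals $I_p$ of a family
are pairwise disjoint. They all start in $P$.

List a family as $p_1,\dots,p_v$ in time order, and suppose that $v\ge4$. Let $s$
be the common value of $s_p$, so that each $I_p$ has at least $2^s$ rounds. The
member $p_{v-1}$ is short, because its interval ends before $b_{p_v}\in P$. Hence
\[
\tau\ge b_{p_{v-1}}-2^s\ge b_{p_{v-2}}>t_{p_{v-3}} .
\]
So every family has at most three members that are not early.

To count families, fix $i_p$, $s_p$ and $|P|$, in one of at most $(L+1)^3$ ways.
The cluster $u_{p^+}$ then determines $u_p$. Indeed, if $k$ is the block of $p$,
then $u_{p^+}$ has diameter at most $\rho_k$ and contains $f_p$, which is
$4\rho_k$-deep in $u_p$. A family is thus determined by the pair $(u_{p^+},P)$.
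Since $p^+$ is not sparse, at least $K$ triggers of $u_{p^+}$ occur in
$\widehat P$. Each trigger is counted for at most five pairs, so there are at most
$5F/K$ pairs.
\end{proof}

The next claim is the exchange argument.

\begin{claim}\label{cl:exchange}
Let $p$ be early. Then $p^+$ occurs after round $\tau$, and it is not covered at
all moments from the start of round $\tau$ until it occurs.
\end{claim}
\begin{proof}
Both $b_p$ and $b_z$ lie in $P$, and $b_p\le t_p<\tau<b_z$. So $p$ is short, as is
$z$. With~\eqref{eq:J}, this gives
\[
J_{p^-}\subseteq[\,b_p-|P|,\ b_z\,]\subseteq J_{z^+},
\qquad
J_{z^-}\subseteq[\,b_p,\ b_z+|P|-1\,]\subseteq J_{p^+}.
\]
In particular $t_{p^+}\ge b_z>\tau$. The facilities $f_p$ and $f_z$ lie in $u$.
By~\eqref{eq:diam}, their distance is at most $\min\{r_{p^-},r_{z^-}\}/8$. So
Lemma~\ref{lem:transfer} applies to the pairs $(p^-,z^+)$ and $(z^-,p^+)$. If $p^+$
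were covered throughout, then, as $z$ is flat,
\[
h(p^+)\ge h(z^-)+1=h(z^+)+1\ge h(p^-)+1 .
\]
This contradicts the flatness of $p$.
\end{proof}

\begin{claim}\label{cl:early}
There are $O(U)$ early triggers.
\end{claim}
\begin{proof}
Fix a cell $(u,P)$ with $u$ in block $k$. We first bound its size. The triggers
$p^-$ of its members have scales in $[kg-H,kg)$. By~\eqref{eq:diam} and
Lemma~\ref{lem:disjoint}, those of one scale have disjoint intervals. These
intervals start in $P$ and have length at least $2^{1-H}|P|$, so there are at most
$2^H$ of them. Each trigger is $p^-$ for at most $g$ triggers $p$. The cell
therefore has at most $gH2^H\le2^{2H}$ members.

Suppose that the cell has $v\ge1$ early members. Choose $a\le2H$ with
$2^a\le\lceil v/2\rceil<2^{a+1}$. Let $p$ be one of the first $\lceil v/2\rceil$
early members, in order of occurrence. The $2^a$ consecutive triggers of $u$
starting with $p$ all occur before round $\tau$. One of them makes an announcement
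of order $a$, which we call the announcement of $p$.

Lemma~\ref{lem:cover} applies to this announcement and $p^+$. Indeed, $x_{p^+}$ is
within $2\rho_k$ of $f_p$, we have $kg<i_{p^+}\le i_{p^-}+H<kg+H$, and the tight
core members of $p^+$ have arrived by round $b_p$. Claim~\ref{cl:exchange} rules out
case (a). So the announcement places $W2^a$ tokens, and the owners of the fresh ones
lie in $\cF(P)$. We distinguish two cases.

\textbf{Case 1: for some such $p$, at least half of these tokens are fresh.}
Let
\[
\mu(u,P)=\bigl|\{f\in\cF(P):\ f\in u,\ \ r_{kg+H}/4<\iota_P(f)\le\Delta_k\}\bigr| .
\]
By (N1), a fresh token of scale $i$ is within $11r_i/8$ of a facility with
$\iota_P>r_i/4$. This facility lies in $u$. Different tokens of scale $i$ give
different facilities, because they are more than $3r_i$ apart. By (N2), at most one
facility in $u$ has $\iota_P>\Delta_k$. Hence $W2^a/2\le H(1+\mu(u,P))$.

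Since $W/2>H$, this forces $\mu(u,P)\ge1$, and so
$v\le2^{a+2}\le16H\mu(u,P)/W$. For a fixed $P$, each facility is counted by
$\mu(u,P)$ for at most $H/g+2$ clusters $u$. By~\eqref{eq:periods}, the number of
early members in all cells of this case is
\[
O\!\left(\frac HW\cdot\frac Hg\cdot L\Phi\right)=O(U).
\]

\textbf{Case 2: for every such $p$, more than half of the tokens are stale.}
An announcement of order $a$ is the announcement of at most $2^a$ triggers, over
all cells. In this case it places more than $W2^a/2$ stale tokens. By
Lemma~\ref{lem:stale}, the cells of this case have $O(gU/W)$ early members in total.
\end{proof}

Claims~\ref{cl:late} and~\ref{cl:early} prove Lemma~\ref{lem:flat}.

\section{Deferred Proofs}\label{sec:deferred}

\subsection{Delay and Reopenings}

A call $\Serve(y,i)$ scans a larger ball than it retires. This has two consequences.
\begin{enumerate}[label=(S\arabic*),nosep]
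\item When a request is retired at scale $i$, every pending request within $r_i$ of
it has level at least $i$.
\item A pending request of level less than $i$ is live at $i$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:delay}]
The main loop terminates, since each trigger retires a request at some scale and
each reopening connects a request or raises a level.

A pending request without a parent is supported at its level. This holds on
arrival because $q_0=1$, and it holds when a scan removes the parent or raises the
level without assigning one. A call that retires a supporter first examines the
request in a narrow scan, which connects it, raises its level, or gives it a parent.
So one of the two rules applies to any pending request $j$ of level $i$ with
$d_j^i\le T$. No such request remains when the loop stops. In particular, every
request is connected, with delay at most $r_0$.

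Let $B_i$ be the set of requests whose final delay exceeds $r_i$. The total delay
is at most $mr_L+\sum_ir_i|B_i|$, and $mr_L\le\kappa$. By~\eqref{eq:loose}, loose
requests contribute at most $16C$ to the sum.

Suppose that $B_i$ contains $q_i$ tight clients of one optimal facility, and let
$j$ be the last of them in $\prec_i$. All of them arrive by the earliest of their
scale-$i$ deadlines. When the loop stops at its own scale-$i$ deadline, each of
them is pending. It then has level less than $i$, and is live at $i$ by (S2). By
(S1), none of them is retired afterwards while $j$ is pending with level less than
$i$. So $j$ is supported at $i$ when the loop stops at time $d_j^i$, a
contradiction. Tight requests therefore contribute at most
$\kappa(L+1)\Phi=O(g\Phi)$.
\end{proof}

\begin{lemma}\label{lem:consume}
Let $Q$ be a set of requests of diameter at most $r_{i+1}$, each connected by a
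scan of scale $i$. If all of them arrive before any of them is connected, then
$|Q|<q_{i+1}$.
\end{lemma}
\begin{proof}
This is trivial for $i=L$. Otherwise, suppose that $|Q|\ge q_{i+1}$. Let $j$ be
last in $\prec_{i+1}$, and consider the scan that connects $j$. Suppose that some
$j'\in Q$ was retired at $i+1$ before this scan. By (S2), this happened after $j'$
was connected, and hence after $j$ arrived. By (S1), $j$ then had level at least
$i+1$, which is impossible. So all of $Q$ is live at $i+1$ and $j$ is supported
there. The scan would have raised the level of $j$ instead of connecting it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reopen}]
We assign a distinct full scan to each reopening. Consider the reopenings with a
given scale $i$ and period $P$, and write $r=r_i$ and $q=q_{i+1}$. Choose a maximal
set of \emph{leaders} among them whose centers are pairwise more than $30r$ apart.
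Attach every reopening to a leader within $30r$, each leader to itself.

Let $e$ and $e'$ be consecutive reopenings attached to one leader, and let $j'$ be
the request that causes $e'$. Its number is at most $\max P$, so it has arrived
when $e$ occurs. It is within $70r$ of the center of $e$. The wide scan of $e$ thus
examines $j'$ and leaves it unchanged. So this scan is full, and it connects only
requests that precede $j'$ in $\prec_i$.

For each leader, we select the wide scans of all attached reopenings but the last.
We also select the parent of the request that causes the leader. This parent is
full, and it connects only requests that precede that request. A narrow scan acts
as the parent in at most one reopening, because the narrow scan of that reopening
examines all requests that still have this parent. Over all $i$ and $P$, we have
thus selected $R$ distinct full scans.

Give weight $1/q_{i+1}$ to each request connected by a selected scan of scale $i$.
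The total weight is $gR$. A scan selected for $(i,P)$ occurs in round $\min P$ or
later. The scale-$i$ deadlines of its requests have been reached by the time of a
reopening in $\widehat P$. Each of these requests is therefore of one of three types.

\emph{Loose requests.} By~\eqref{eq:loose}, their total weight is at most
$16C/\kappa$.

\emph{Tight requests whose facility has $t_f<\min P$.} They are connected after
all clients of $f$ have arrived. By Lemma~\ref{lem:consume}, their weight is less
than $1$ for each pair $(f,i)$, over all $P$. The total is at most $(L+1)\Phi$.

\emph{Tight requests whose facility is in $\cF(P)$.} By (N1), each can be mapped to
a facility within $r/4$ of it that has $\iota_P>r/8$. By Lemma~\ref{lem:consume},
a facility receives fewer than $q$ requests from any one scan. It also receives
fewer than $q$ from all wide scans for $(i,P)$ together. It receives requests from
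at most one selected parent for $(i,P)$, because leaders are far apart.

By (N2), each scan maps requests to at most one facility with $\iota_P>141r$. These
account for weight at most $R$ overall. Every other facility receives weight at most
$2$ for $(i,P)$. For a fixed $P$, the condition $r_i/8<\iota_P(f)\le141r_i$ holds
for at most $11$ scales. By~\eqref{eq:periods}, the weight of this type is at most
$R+O(L\Phi)$.

Altogether $gR\le R+O(L\Phi+C/\kappa)$, so $R=O(U)$.
\end{proof}

\subsection{Sparse Triggers}\label{sec:sparse}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
If a certified trigger $e$ is covered at the start of round $b_e$, then the covering
token is within $5r_e$ of $f_e$. By $(\star)$ and Lemma~\ref{lem:disjoint}, there
are at most $\theta\Phi\le U$ such triggers. We discard them.

Let $e$ be a remaining sparse trigger, with number $w$ in $u=u_e$. The \emph{age}
of a core member is the number of triggers of $u$ that occur after its arrival and
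before $e$. For an optimal facility $f$ in $u$, let $\nu(f,u)$ be the number of
triggers of $u$ before round $t_f$. One of the following cases applies.

\textbf{Case 1: some tight core member has age $0$.}
Then $e$ is the first trigger of $u$ in round $b_e$ or later. Since $f_e\in u$,
there are at most $(L/g+1)\Phi=O(U)$ such triggers.

\textbf{Case 2: at least $q_e/4$ tight core members have age at least $2K$.}
Some multiple $w'$ of $K$ lies in $[w-2K,\,w-K)$. Trigger $w'$ of $u$ makes an
announcement of order $\log K\le2H$ after these members arrive. Since $e$ is sparse,
this happens before round $b_e$. As $e$ was not discarded, Lemma~\ref{lem:cover}
shows that the announcement places $WK$ tokens. Every owner $f$ of one of them has
$w'\le\nu(f,u)<w'+2K$.

For each block, a facility is therefore an owner in at most two of these
announcements. In each, it owns at most one token per scale. With
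Lemma~\ref{lem:stale}, these announcements place
$O(gU)+2H(L/g+1)\Phi=O(HU)$ tokens in total. Each announcement accounts for at most
$2K$ triggers $e$. This case thus contributes $O(HU/W)=O(U)$ triggers.

\textbf{Case 3: at least $q_e/4$ tight core members have age in $[1,2K)$.}
A member whose age is in $[2^a,2^{a+1})$ lies in the batch of a sweep of order $a$
at a trigger number $w'\in(w-2^{a+1},w)$. There are at most two such sweeps for each
$a<A$. So one of these batches contains at least $q_e/(8A)$ core members.

That sweep forms a group at $(x_e,i_e)$ whose deadline is no later than the time of
$e$. By (Q), the group is not in the chosen prefix. Thinning the next prefix
therefore keeps more than $2^a$ groups, all with deadlines no later than the time of
$e$. We call them the \emph{obstacles} of the sweep. The sweep accounts for fewer
than $2^{a+1}$ triggers $e$, so it suffices to count the obstacles of all such sweeps.

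An obstacle $(x,i,M)$ with a tight member has that member's optimal facility $f$
within $2r_i$ of $x$. This facility lies in $u$, and different obstacles of one
sweep give different facilities. We also have $w'-2^a\le\nu(f,u)<w'+2^{a+1}$. So
each facility arises in at most three sweeps per block and order. There are at most
$3A(L/g+1)\Phi=O(AU)$ such obstacles.

For an obstacle with only loose members, charge $8A/q_i$ to each member. For a
given block and order, a request lies in one cluster, in at most one batch of that
cluster, and in at most one obstacle of that sweep. By~\eqref{eq:loose}, there are at
most $128A^2C/\kappa=O(A^2U)$ such obstacles.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:points}}

We reduce, online and with constant loss, to instances with at most $2n^2\Lambda$
requests. All nonzero distances are at least $1/\Lambda$.

\paragraph{Few release times.}
Hold new requests until the last moment at which their total delay is at most $1$.
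Then release them together, and measure their delays from that moment. Let $B$ be
the number of releases. For each release, the optimum either opens a facility after
the previous release and no later than this one, or pays delay more than $1$ for
the released requests. Hence $B\le\OPT$, and holding costs at most $\OPT$. Copying
each optimal facility to the next release time shows that the new instance has
optimum at most $2\,\OPT$.

\paragraph{Few requests per point.}
Let $Q$ be the set of requests of one release at a point $x$. If $|Q|\le2\Lambda$,
pass all of $Q$ on. Otherwise let
\[
G(T)=\sum_{j\in Q}\min\{\delay_j(T),1/\Lambda\},
\qquad T^*=\max\{T:G(T)\le1\}.
\]
Pass on the at most $\Lambda$ requests with $\delay_j(T^*)>1/\Lambda$. Also pass on
$\Lambda$ \emph{proxies} at $x$, each with delay $G(T)/\Lambda$ up to time $T^*$ and
infinite delay afterwards. Connect the other requests of $Q$ to the next facility
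opened at $x$. If all proxies are connected before there is one, open one at that
moment.

These withheld requests are connected at some time $T\le T^*$, with total delay at
most $G(T)\le1$. Each proxy pays distance at least $1/\Lambda$ or delay at least
$G(T)/\Lambda$. If an extra facility is opened, then the proxies have paid distance
at least $1$. Our actual cost is thus at most three times the cost on the instance
passed on.

The optimum at most doubles. To see this, take any solution, and let $T$ be the
first time from the release onwards at which it opens a facility at $x$, possibly
$T=\infty$. The requests of $Q$ pay at least $G(T)$. If $T\le T^*$, the proxies can
use this facility at cost $G(T)$. Otherwise $G(T)>1$, and a new facility at $x$ at
the release time serves them at cost $1$.

\paragraph{Few releases per instance.}
Divide the releases into phases of $n$ consecutive releases, and apply
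Theorem~\ref{thm:main} to each phase separately. A phase has at most $2n^2\Lambda$
requests. Given a solution for all phases, let each phase keep the facilities opened
from its first release until just before the first release of the next phase. For
each phase but the last, also open all $n$ points at its last release, and connect
its other requests there. This adds at most $B\le\OPT$ in total. The optima of the
phases therefore sum to $O(\OPT)$, which proves the theorem.\qed

\section{Related Work}\label{sec:related}

The closest results are those of~\cite{AT19,AT20,BBBM22} described in the
introduction. The algorithms of~\cite{AT20,BBBM22} are deterministic and allow
non-uniform costs, which ours does not. Constant ratios are known under other
waiting costs. Bienkowski et al.~\cite{BBBM22} obtain one for linear delay when
clients may pay to join a facility after it opens. Lu, Ren and Liu~\cite{LRL26}
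obtain one when each batch pays only for its longest wait.

For set cover with deadlines or delay, Azar, Chiplunkar, Kutten and
Touitou~\cite{ACKT20} proved a lower bound of the square root of a logarithm.
Touitou~\cite{Tou21} raised it to nearly logarithmic, and derived similar bounds for
general network design. An improvement like ours must therefore use the structure of
the metric problem.

Several of our ingredients have earlier sources. Spending a budget in order of
deadline, and charging a later service to the requests that exhausted it, is a
standard method for aggregation with deadlines~\cite{BFNT17,AT19,AT20}. Balancing a
radius against the number of requests within it goes back to Mettu and
Plaxton~\cite{MP03}. The collection rule resembles the threshold rules behind
square-root guarantees for nonclairvoyant problems~\cite{Tou23}. Here it is applied
to tokens rather than to requests.

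\begin{thebibliography}{BBBM22}\small

\bibitem[ACKT20]{ACKT20}
Y.~Azar, A.~Chiplunkar, S.~Kutten, and N.~Touitou.
Set cover with delay -- clairvoyance is not required. In \emph{ESA}, 2020.

\bibitem[AT19]{AT19}
Y.~Azar and N.~Touitou.
General framework for metric optimization problems with delay or with deadlines.
In \emph{FOCS}, 2019.

\bibitem[AT20]{AT20}
Y.~Azar and N.~Touitou.
Beyond tree embeddings -- a deterministic framework for network design with
deadlines or delay. In \emph{FOCS}, 2020.

\bibitem[Bar96]{Bar96}
Y.~Bartal.
Probabilistic approximation of metric spaces and its algorithmic applications.
In \emph{FOCS}, 1996.

\bibitem[BBBM22]{BBBM22}
M.~Bienkowski, M.~B\"ohm, J.~Byrka, and J.~Marcinkowski.
Online facility location with linear delay. In \emph{APPROX/RANDOM}, 2022.

\bibitem[BFNT17]{BFNT17}
N.~Buchbinder, M.~Feldman, J.~Naor, and O.~Talmon.
$O(\mathrm{depth})$-competitive algorithm for online multi-level aggregation.
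In \emph{SODA}, 2017.

\bibitem[Fot08]{Fot08}
D.~Fotakis.
On the competitive ratio for online facility location.
\emph{Algorithmica}, 50(1):1--57, 2008.

\bibitem[Gon85]{Gon85}
T.~F. Gonzalez.
Clustering to minimize the maximum intercluster distance.
\emph{Theoretical Computer Science}, 38:293--306, 1985.

\bibitem[LRL26]{LRL26}
T.~Lu, R.~Ren, and S.~Liu.
Online facility location and multi-root aggregation with maximum delay.
arXiv:2612.32804, 2026.

\bibitem[Mey01]{Mey01}
A.~Meyerson.
Online facility location. In \emph{FOCS}, 2001.

\bibitem[MP03]{MP03}
R.~R. Mettu and C.~G. Plaxton.
The online median problem. \emph{SIAM Journal on Computing}, 32(3):816--832, 2003.

\bibitem[Tou21]{Tou21}
N.~Touitou.
Nearly-tight lower bounds for set cover and network design with deadlines/delay.
In \emph{ISAAC}, 2021.

\bibitem[Tou23]{Tou23}
N.~Touitou.
Frameworks for nonclairvoyant network design with deadlines or delay.
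In \emph{ICALP}, 2023.

\end{thebibliography}
\end{document}
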